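# A short proof of the $L^p$ theorem for wave operators of point interactions in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wave operators for the Laplacian on $\mathbb R^3$ with finitely many point interactions are bounded on $L^p$ exactly when $1<p<3$. We give a short proof of this theorem of Dell'Antonio, Michelangeli, Scandone and Yajima. Kirchhoff's formula reduces boundedness to Mikhlin's theorem, which needs $p>1$, and Hardy's inequality, which needs $p<3$. One explicit test function excludes all other exponents. The proof covers all centres and strengths, including those for which zero is a resonance or an eigenvalue.

## 1. Introduction

Fix distinct points $y_1,\dots,y_N\in\mathbb R^3$, with $N\ge1$, and numbers $\alpha_1,\dots,\alpha_N\in\mathbb R$. Put $d_{jk}=|y_j-y_k|$ and

$$
G_z(x)=\frac{e^{iz|x|}}{4\pi|x|},\qquad
\Gamma(z)_{jk}=\begin{cases}\alpha_j-\dfrac{iz}{4\pi},&j=k,\\[1mm]-G_z(y_j-y_k),&j\ne k.\end{cases}
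$$

Let $H_0=-\Delta$. The point interaction Hamiltonian $H=H_{\alpha,Y}$ is the self-adjoint operator on $L^2(\mathbb R^3)$ with the following resolvent [1, §II.1.1]. For $\operatorname{Im}z>0$ and $\operatorname{Re}z\neq0$, the matrix $\Gamma(z)$ is invertible and

$$
(H-z^2)^{-1}f=\phi+\sum_j c_jG_z(\cdot-y_j),
\quad\text{where}\quad \phi=(H_0-z^2)^{-1}f,\quad \Gamma(z)c=(\phi(y_k))_k. \tag{1}
$$

We call an operator $W$ on $L^2$ *bounded on $L^p$* if $\|Wu\|_p\le C\|u\|_p$ for all $u\in L^2\cap L^p$.

**Theorem.** *The wave operators $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist and are complete. They are bounded on $L^p(\mathbb R^3)$ for $1<p<3$, and unbounded for $p=1$ and for $3\le p\le\infty$.*

### Previous work

This is Theorem 1.1 of Dell'Antonio, Michelangeli, Scandone and Yajima [4], and I know of no other proof for general centres and strengths. Their proof writes $W_\pm-1$ as a sum of $N^2$ operators and estimates each by one-dimensional Calderón–Zygmund theory with Muckenhoupt weights. It treats $p<3/2$ and $p>3/2$ separately. The oscillating entries of $\Gamma$ require further decompositions in space and in $p$. Unboundedness is proved by two unrelated arguments, one for $p=1$ and one for $p\ge3$.

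Galtbayar and Yajima [5] describe that proof as "long and complicated". For $\alpha=0$ they indicate another route to boundedness, by a scaling limit from the corresponding theorem for resonant potentials. In two dimensions, Cornean, Michelangeli and Yajima [3] and Yajima [11] factor the pieces of the wave operator into a fixed singular integral and Fourier multipliers. We borrow this idea of factorisation.

Zero energy needs care. The arXiv version of [4] assumes that zero is never an eigenvalue of $H$, and deduces in its Lemma 2.3 that $z\Gamma(z)^{-1}$ is bounded near $0$. Both statements can fail, as explained by Scandone [8]. For example, take $N=2$, $d=d_{12}$ and $\alpha_1=\alpha_2=-1/(4\pi d)$. Then $\Gamma(z)$ has the eigenvalue $(e^{izd}-1-izd)/(4\pi d)$, so $\Gamma(z)^{-1}$ has a double pole. In [11] the three-dimensional result is quoted only for operators with no eigenvalue or resonance at zero.

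### What is new

The contribution is the proof, which has three simplifications.

1. **One identity replaces the weighted estimates and kernel bounds.** Kirchhoff's formula (3) controls both the singular integral and the oscillating entries of $\Gamma$. There is no spatial decomposition and no splitting of the range of $p$.
2. **There are no cases at zero energy.** We estimate the vector $\Gamma(|\xi|)^{-1}(e^{iy_k\cdot\xi})_k$ rather than the entries of $\Gamma^{-1}$. Comparing three Laurent coefficients shows that it has at most a simple pole, even when zero is an eigenvalue.
3. **One computation excludes all remaining exponents.** A concentrating Poisson kernel produces the function $|x|^{-1}(1+|x|^2)^{-1}$, which lies in $L^p$ exactly when $1<p<3$.

No result of [4] is used.

### Notation and tools

We normalise the Fourier transform by $u(x)=\int e^{ix\cdot\xi}\hat u(\xi)\,d\xi$, and write $a(D)$ for multiplication of $\hat u$ by $a$. The space

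$$\mathcal S_0=\{u:\hat u\in C_c^\infty(\mathbb R^3\setminus\{0\})\}$$

is dense in $L^2\cap L^p$ for $1<p<\infty$. Let $\mathcal M$ be the algebra of bounded functions $a$ such that $a(D)$ is bounded on $L^p$ for every $1<p<\infty$. It contains the symbols $e^{iy\cdot\xi}$ of translations. We write $\sigma$ for the uniform probability measure on $S^2$, and $\operatorname{sinc}t=t^{-1}\sin t$.

We use three textbook results.

* **Mikhlin's theorem** [10, Ch. IV, §3]. If $a\in C^2(\mathbb R^3\setminus\{0\})$ and $|\partial^\beta a(\xi)|\le C|\xi|^{-|\beta|}$ for $|\beta|\le2$, then $a\in\mathcal M$. We call such an $a$ a *Mikhlin symbol*.
* **Hardy's inequality.** For Schwartz $f$ and $1<p<3$, we have $\|f/|x|\|_p\le\frac p{3-p}\|\nabla f\|_p$. (Integrate $|f|^p$ against $\operatorname{div}(x|x|^{-p})=(3-p)|x|^{-p}$ by parts and apply Hölder's inequality.)
* **The Kuroda–Birman theorem** [7, Thm XI.9]. If the resolvents of two self-adjoint operators at $-i$ differ by a trace class operator, then their wave operators exist and are complete.

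By (1), the resolvent difference has finite rank. Hence $W_\pm$ exist and are complete. Conjugating (1) replaces $z$ by $-\bar z$, so $H$ commutes with complex conjugation and $W_+u=\overline{W_-\bar u}$. It remains to prove the $L^p$ statements for $W_-$.

## 2. Kirchhoff's formula

For $r>0$ put

$$g_r(\xi)=\frac{e^{ir|\xi|}}{r|\xi|}.$$

Start from

$$\operatorname{sinc}(r|\xi|)=\int_{S^2}e^{ir\omega\cdot\xi}\,d\sigma(\omega).\tag{2}$$

Multiplying by $r$ and differentiating in $r$ gives $\cos(r|\xi|)=\int(1+ir\omega\cdot\xi)e^{ir\omega\cdot\xi}\,d\sigma(\omega)$. Therefore

$$
g_r(\xi)=\int_{S^2}\Big(\frac1{r|\xi|}+i+i\,\omega\cdot\frac{\xi}{|\xi|}\Big)e^{ir\omega\cdot\xi}\,d\sigma(\omega).\tag{3}
$$

This is Kirchhoff's formula for the wave equation, written on the Fourier side.

Fix a smooth function $\chi$ with $\chi(\xi)=0$ for $|\xi|\le1$ and $\chi(\xi)=1$ for $|\xi|\ge2$. For $v\in\mathcal S_0$ define

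$$Kv(x)=\int g_{|x|}(\xi)\,\hat v(\xi)\,d\xi .$$

**Lemma 1.**

(a) *For $1<p<3$ and $v\in\mathcal S_0$, we have $\|Kv\|_p\le C_p\|v\|_p$.*

(b) *For each $r>0$, we have $\chi g_r\in\mathcal M$.*

*Proof.* (a) Let $f=|D|^{-1}v\in\mathcal S_0$. By (3),

$$
Kv(x)=\int_{S^2}h(|x|\omega)\,d\sigma(\omega),\qquad
h(x)=\frac{f(x)}{|x|}+iv(x)+\frac{x}{|x|}\cdot\nabla f(x).
$$

Averaging over spheres centred at the origin does not increase the $L^p$ norm. Hardy's inequality then gives

$$\|Kv\|_p\le\|h\|_p\le\|v\|_p+\frac3{3-p}\|\nabla f\|_p.$$

Finally, $\|\nabla f\|_p\le C_p\|v\|_p$ because each $\xi_l/|\xi|$ is a Mikhlin symbol.

(b) Multiply (3) by $\chi$. The bracket becomes a linear combination of the Mikhlin symbols $\chi/|\xi|$, $\chi$ and $\chi\xi_l/|\xi|$, with coefficients bounded in $\omega$. The factor $e^{ir\omega\cdot\xi}$ is the symbol of a translation. Minkowski's integral inequality finishes the proof. ∎

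## 3. The multipliers

Let $E(\xi)=(e^{iy_j\cdot\xi})_{j=1}^N$ and $\mathbf 1=E(0)$, viewed as column vectors. For $\xi\ne0$ put

$$q(\xi)=\Gamma(|\xi|)^{-1}E(\xi),\qquad m(\xi)=\frac{|\xi|}{4\pi}\,q(\xi).$$

The next lemma shows that these are well defined. Step 1 of its proof is the argument of Michelangeli and Scandone [6], which draws on [2]. Inequality (5) goes back to Schoenberg [9] and was used for point interactions in [8].

**Lemma 2.** *The matrix $\Gamma(\lambda)$ is invertible for $\lambda>0$, and $(\lambda,\omega)\mapsto m(\lambda\omega)$ extends smoothly to $[0,\infty)\times S^2$.*

*Proof. Step 1: positive energy.* We claim that for $c\in\mathbb C^N\setminus\{0\}$ and $\lambda>0$,

$$
S_c(\lambda):=\sum_{j,k}\bar c_jc_k\operatorname{sinc}(\lambda d_{jk})=\int_{S^2}|c^*E(\lambda\omega)|^2\,d\sigma(\omega)>0.\tag{4}
$$

The equality follows from (2). Suppose the integral vanishes, and choose orthonormal $a,b\in\mathbb R^3$ such that the numbers $b\cdot y_j$ are distinct. The entire function $\theta\mapsto c^*E(\lambda a\cos\theta+\lambda b\sin\theta)$ vanishes on $\mathbb R$, hence everywhere. At $\theta=-it$, its $j$th term has modulus $|c_j|e^{\lambda(b\cdot y_j)\sinh t}$. As $t\to+\infty$, one nonzero term dominates all the others. This contradiction proves (4).

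Since $\operatorname{Im}(c^*\Gamma(\lambda)c)=-\frac{\lambda}{4\pi}S_c(\lambda)\neq0$, the matrix $\Gamma(\lambda)$ is invertible. In particular, $m$ is smooth away from $0$.

*Step 2: zero energy.* Let $Q=(d_{jk})$. By scaling, there is a constant $\gamma>0$ such that $\int_0^\infty(1-\operatorname{sinc}(\lambda d))\lambda^{-2}\,d\lambda=\gamma d$ for all $d\ge0$. Hence (4) gives

$$
c^*Qc=-\frac1\gamma\int_0^\infty S_c(\lambda)\,\frac{d\lambda}{\lambda^2}<0
\qquad\text{if } c\ne0\text{ and }\mathbf 1^*c=0.\tag{5}
$$

Taylor expansion gives, with $A$ real and symmetric,

$$4\pi\Gamma(z)=A-iz\,\mathbf 1\mathbf 1^*+\tfrac12z^2Q+O(z^3).$$

Fix $\omega\in S^2$ and consider the meromorphic function $w(z,\omega)=(4\pi\Gamma(z))^{-1}E(z\omega)$. Suppose it has a pole of order $n\ge2$ at $0$, say $w=z^{-n}(c+c'z+c''z^2+\cdots)$ with $c\ne0$. Comparing coefficients in $4\pi\Gamma(z)\,z^nw=z^n(\mathbf 1+O(z))$ gives

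$$
Ac=0,\qquad Ac'-i\mathbf 1\mathbf 1^*c=0,\qquad
Ac''-i\mathbf 1\mathbf 1^*c'+\tfrac12Qc=\delta_{n2}\mathbf 1 .
$$

The first equation gives $c^*A=0$. Multiplying the second by $c^*$ gives $\mathbf 1^*c=0$. Multiplying the third by $c^*$ then gives $c^*Qc=0$, contradicting (5).

Thus $zw(z,\omega)$ is holomorphic at $z=0$ for every $\omega$. Choose $\rho>0$ so that $\Gamma(z)$ is invertible for $0<|z|\le\rho$. For $0<\lambda<\rho$, Cauchy's formula gives

$$m(\lambda\omega)=\lambda w(\lambda,\omega)=\frac1{2\pi i}\oint_{|z|=\rho}\frac{z\,w(z,\omega)}{z-\lambda}\,dz.$$

The right side is smooth in $(\lambda,\omega)\in(-\rho,\rho)\times S^2$. ∎

**Lemma 3.** *Each component $m_j$ belongs to $\mathcal M$, and $m(\xi)=iE(\xi)+O(|\xi|^{-1})$ as $|\xi|\to\infty$.*

*Proof.* The equation $\Gamma(|\xi|)q=E$ can be written as

$$
m=iE+Bm,\qquad B_{jj}=-\frac{4\pi i\alpha_j}{|\xi|},\qquad B_{jk}=i\,g_{d_{jk}}(\xi)\quad(j\neq k).
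$$

On $|\xi|\ge1$, the matrix $B$ and all its derivatives are $O(|\xi|^{-1})$, while $E$ and all its derivatives are bounded. Hence $m=i(1-B)^{-1}E$ and all its derivatives are bounded for large $|\xi|$, and so for $|\xi|\ge1$ by Lemma 2. This proves the asymptotics.

Iterating the equation once gives

$$m=(1-\chi)m+i\chi E+i(\chi B)E+\chi B^2m .$$

The components of the first term are Mikhlin symbols. Indeed, they have bounded support and are smooth in polar coordinates by Lemma 2, and $\nabla_\xi=\omega\,\partial_\lambda+\lambda^{-1}\nabla_{S^2}$. The components of the last term are also Mikhlin symbols, because they vanish for $|\xi|\le1$ and they and all their derivatives are $O(|\xi|^{-2})$.

For the two middle terms, $\chi$ and the entries of $E$ lie in $\mathcal M$. So do the entries of $\chi B$, by Mikhlin's theorem on the diagonal and by Lemma 1(b) off it. ∎

## 4. Boundedness for $1<p<3$

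The classical scattering solutions of $H$ (see [1, Ch. II.1]) are

$$\psi_\xi(x)=e^{ix\cdot\xi}+\sum_jq_j(\xi)\,G_{|\xi|}(x-y_j).$$

For $u\in\mathcal S_0$ define

$$
Uu(x)=\int\psi_\xi(x)\,\hat u(\xi)\,d\xi=u(x)+\sum_j\big(K\,m_j(D)u\big)(x-y_j).\tag{6}
$$

Each $m_j(D)$ preserves $\mathcal S_0$. Lemmas 1(a) and 3 therefore give

$$\|Uu\|_p\le C_p\|u\|_p\qquad(1<p<3).\tag{7}$$

By density, the boundedness part of the theorem follows from (7) and the next lemma. The lemma is the usual eigenfunction representation of $W_-$, which we check directly from (1).

**Lemma 4.** *For $u\in\mathcal S_0$, we have $W_-u=Uu$.*

*Proof. Step 1: $U$ intertwines $H_0$ and $H$.* Fix $z$ as in (1), and put

$$\phi_\xi(x)=e^{ix\cdot\xi}+\sum_jq_j(\xi)\,(G_{|\xi|}-G_z)(x-y_j).$$

This function is continuous and bounded in $x$, locally uniformly in $\xi\ne0$. We have $(-\Delta-\zeta^2)G_\zeta=\delta_0$ for every $\zeta$. Also, the value of $G_{|\xi|}-G_z$ at $y_k-y_j$ is $\Gamma(z)_{kj}-\Gamma(|\xi|)_{kj}$, including when $j=k$. Hence

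$$
(-\Delta-z^2)\phi_\xi=(|\xi|^2-z^2)\psi_\xi,\qquad
(\phi_\xi(y_k))_k=E+\big(\Gamma(z)-\Gamma(|\xi|)\big)q=\Gamma(z)q.
$$

Integrate against $\hat u$, and set $\phi=\int\phi_\xi\hat u\,d\xi$ and $c=\int q\hat u\,d\xi$. We obtain

$$
Uu=\phi+\sum_jc_jG_z(\cdot-y_j),\qquad(-\Delta-z^2)\phi=f,\qquad\Gamma(z)c=(\phi(y_k))_k,
$$

where $f=U(H_0-z^2)u$ lies in $L^2$ by (7). Since $\phi$ is bounded, taking Fourier transforms gives $\phi=(H_0-z^2)^{-1}f$. Now (1) says that $Uu=(H-z^2)^{-1}f$. Thus $Uu$ is in the domain of $H$, and $HUu=UH_0u$.

*Step 2: the limit.* The group $e^{-itH_0}$ preserves $\mathcal S_0$, and $U$ is bounded in $L^2$. By Step 1, $e^{itH}Ue^{-itH_0}u$ has zero derivative in $t$, so it equals $Uu$. Consequently

$$
\|e^{itH}e^{-itH_0}u-Uu\|_2=\|(1-U)e^{-itH_0}u\|_2\le\sum_j\|Ke^{-itH_0}m_j(D)u\|_2 .
$$

For $v\in\mathcal S_0$, $t<0$ and $r=|x|$,

$$
Ke^{-itH_0}v(x)=\frac1r\int_0^\infty e^{i(r\lambda+|t|\lambda^2)}a(\lambda)\,d\lambda,
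\qquad a(\lambda)=4\pi\lambda\int_{S^2}\hat v(\lambda\omega)\,d\sigma(\omega).
$$

Here $a\in C_c^\infty(0,\infty)$. On its support, the derivative $r+2|t|\lambda$ of the phase is comparable to $r+|t|$, and the second derivative is $2|t|$. One integration by parts bounds the integral by $C(r+|t|)^{-1}$. Therefore

$$\|Ke^{-itH_0}v\|_2^2\le C\int_0^\infty\frac{dr}{(r+|t|)^2}=\frac C{|t|}\longrightarrow0\qquad(t\to-\infty).$$

Taking $v=m_j(D)u$ proves the lemma. ∎

## 5. Unboundedness for $p=1$ and $3\le p\le\infty$

Translate so that $y_1=0$. Let

$$P(x)=\int e^{ix\cdot\xi}e^{-|\xi|}\,d\xi=\frac{8\pi}{(1+|x|^2)^2},\qquad u_n(x)=P(nx).$$

Then $u_n\in L^1\cap L^\infty$ and $\hat u_n(\xi)=n^{-3}e^{-|\xi|/n}$.

By (6) and Lemma 4, for $u\in\mathcal S_0$ and almost every $x$,

$$(W_-u-u)(x)=\sum_j\int g_{|x-y_j|}(\xi)\,m_j(\xi)\,\hat u(\xi)\,d\xi .$$

This also holds for $u=u_n$. To see this, multiply $\hat u_n$ by cutoffs in $C_c^\infty(\mathbb R^3\setminus\{0\})$ increasing to $1$. The left side converges in $L^2$. The right side converges pointwise away from the centres, because $m$ is bounded and $\hat u_n/|\xi|\in L^1$.

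Rescaling gives

$$
F_n(x):=(W_-u_n-u_n)(x/n)=\sum_j\int g_{|x-ny_j|}(\xi)\,m_j(n\xi)\,e^{-|\xi|}\,d\xi .
$$

Fix $x\ne0$ and let $n\to\infty$. The terms with $j\ne1$ are $O(|x-ny_j|^{-1})$, so they tend to $0$. By Lemma 3, $m_1(n\xi)\to i$ boundedly for $\xi\neq0$. Dominated convergence gives

$$
F_n(x)\longrightarrow F(x):=\frac{4\pi i}{|x|}\int_0^\infty\lambda\,e^{-(1-i|x|)\lambda}\,d\lambda=\frac{4\pi i}{|x|\,(1-i|x|)^2}.
$$

Suppose that $W_-$ is bounded on $L^p$ with constant $C$, for some $1\le p\le\infty$. By scaling, $\|F_n\|_p\le(C+1)\|P\|_p$ for all $n$. Hence $F\in L^p$, by Fatou's lemma if $p<\infty$ and directly if $p=\infty$. But

$$|F(x)|=\frac{4\pi}{|x|\,(1+|x|^2)}.$$

Its decay at infinity forces $p>1$, and its singularity at the origin forces $p<3$. This completes the proof of the theorem. ∎

## References

1. S. Albeverio, F. Gesztesy, R. Høegh-Krohn and H. Holden, *Solvable Models in Quantum Mechanics*, Springer, 1988.
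2. W. zu Castell, F. Filbir and R. Szwarc, Strictly positive definite functions in $\mathbb R^d$, *J. Approx. Theory* 137 (2005), 277–280.
3. H. D. Cornean, A. Michelangeli and K. Yajima, Two-dimensional Schrödinger operators with point interactions: threshold expansions, zero modes and $L^p$-boundedness of wave operators, *Rev. Math. Phys.* 31 (2019), 1950012; arXiv:1804.01297.
4. G. Dell'Antonio, A. Michelangeli, R. Scandone and K. Yajima, $L^p$-boundedness of wave operators for the three-dimensional multi-centre point interaction, *Ann. Henri Poincaré* 19 (2018), 283–322; arXiv:1704.04263.
5. A. Galtbayar and K. Yajima, On the approximation by regular potentials of Schrödinger operators with point interactions, arXiv:1908.02936.
6. A. Michelangeli and R. Scandone, On real resonances for three-dimensional Schrödinger operators with point interactions, *Math. Eng.* 3 (2021), no. 2, 1–14; arXiv:2002.07787.
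7. M. Reed and B. Simon, *Methods of Modern Mathematical Physics III: Scattering Theory*, Academic Press, 1979.
8. R. Scandone, Zero modes and low-energy resolvent expansion for three dimensional Schrödinger operators with point interactions, arXiv:1901.02449.
9. I. J. Schoenberg, On certain metric spaces arising from Euclidean spaces by a change of metric and their imbedding in Hilbert space, *Ann. of Math.* 38 (1937), 787–793.
10. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
11. K. Yajima, $L^p$-boundedness of wave operators for 2D Schrödinger operators with point interactions, arXiv:2006.09636.
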